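\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inP}{\stackrel{\mathcal P}{\longrightarrow}}
\newcommand{\inD}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\Nt}{\lfloor Nt\rfloor}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\noindent{\bf\Large A Short Proof of the Limit Theorem for Detecting
Changes in Functional Linear Models}
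\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\[1ex]
Horv\'ath and Reeder test whether the integral operator linking two sequences
of curves stays constant. Their main theorem states that, when it does, their
detector converges to a sum of squared Brownian bridges. We give a short proof
of this theorem. The weighted residuals are the images, under a single random
linear map, of the tensor squares of the observations. It is therefore enough
to show that this map converges in probability and to control the partial sums
of one stationary sequence, which a martingale decomposition does. No expansion
of the estimation error and no rate of convergence of any estimator is used.

\section{Introduction}\label{s:intro}

Let $X_1,\dots,X_N$ and $Y_1,\dots,Y_N$ be random curves in $L^2=L^2[0,1]$
related by
\begin{equation}\label{e:model}
Y_n(t)=\int_0^1\Psi_n(s,t)X_n(s)\,ds+\epsilon_n(t).
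\end{equation}
To find out whether one kernel governs the whole sample, one tests
$$
H_0:\ \Psi_n=\Psi\quad\mbox{for all } n
$$
against the alternative that the kernel changes at some unknown times. The
model covers functional regression and, with $X_n=Y_{n-1}$, functional
autoregression (cf.\ Bosq (2000)). Horv\'ath and Reeder (2012) constructed a
test of $H_0$ and derived its null limit. This note gives a simpler proof of
their limit theorem. Throughout, $H_0$ holds and $(X_n,\epsilon_n)$ is
stationary with mean zero.

The original proof splits the error of the projected regression into six parts
and extracts a random drift from them. It takes eleven lemmas, and it relies on
$N^{-1/2}$ rates for the estimators, on Menshov's inequality and on an
invariance principle of Aue et al (2009). We instead write the test process
exactly as a random linear image of a cumulative sum (CUSUM) process of
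products of the observations. The CUSUM centering removes the mean of these
products before any estimator acts on them, so the drift never arises.

The tools are not new. For changes in the mean, Torgovitski (2015) replaces
estimated projections with true ones using only their consistency and the
boundedness of a CUSUM process in Hilbert space; related conditions appear in
Aston and Kirch (2012). This is the closest earlier argument we know.
Passing to products of curves is customary in functional regression (cf.\ Kutta
et al (2021)). Our contribution is to combine the two, so that the
eigenfunctions, the least squares estimator and the truncation error are
handled in one step. The partial sum results that we need are available from
Berkes et al (2013) and Jirak (2013), but we prove them directly by the method
of Gordin (1969). The only weak convergence theorem that we quote is the one
for martingales.

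We now describe the test. Let $C(s,t)=EX_n(s)X_n(t)$ and
$D(s,t)=EY_n(s)Y_n(t)$, and identify kernels with their integral operators. The
eigenvalues of $C$ and $D$ in decreasing order are $\lambda_j$ and $\tau_i$,
with orthonormal eigenfunctions $v_j$ and $w_i$. Their sample versions
$\hat\lambda_j,\hat\tau_i,\hat v_j,\hat w_i$ are computed from
$$
\hat C_N(s,t)=\frac1N\sum_{n=1}^N(X_n(s)-\bar X_N(s))(X_n(t)-\bar X_N(t))
$$
and from the analogous kernel $\hat D_N$ of the $Y_n$'s, where a bar denotes
the sample mean. Fix $p$ and $q$, and form the scores
$$
\hat\bx_n=(\la X_n,\hat v_1\ra,\dots,\la X_n,\hat v_p\ra)^T,\qquad
\hat\by_n=(\la Y_n,\hat w_1\ra,\dots,\la Y_n,\hat w_q\ra)^T .
$$
Least squares regression of $\hat\by_n$ on $\hat\bx_n$ gives the $q\times p$
matrix
\begin{equation}\label{e:ls}
(\hat\psi_{i,j})=\biggl(\frac1N\sum_{n=1}^N\hat\by_n\hat\bx_n^T\biggr)
\biggl(\frac1N\sum_{n=1}^N\hat\bx_n\hat\bx_n^T\biggr)^{-1}.
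\end{equation}
The weighted residual $\hat\bg_n\in\mathbb R^{pq}$ has the coordinates
\begin{equation}\label{e:ghat}
\hat\gamma_n(i,j)=\la X_n,\hat v_j\ra
\Bigl(\la Y_n,\hat w_i\ra-\sum_{k=1}^p\hat\psi_{i,k}\la X_n,\hat v_k\ra\Bigr).
\end{equation}
Here and below, the pairs $(i,j)$ with $1\le i\le q$, $1\le j\le p$ are listed
lexicographically. In the notation of Horv\'ath and Reeder,
$\hat\bg_n=\hat{\mathbf Z}^T(n)\tilde{\mathbf Y}(n)$. The test uses the process
\begin{equation}\label{e:cusum}
\tilde\bV_N(t)=N^{-1/2}\biggl(\sum_{n=1}^{\Nt}\hat\bg_n
-t\sum_{n=1}^N\hat\bg_n\biggr),\qquad 0\le t\le1 .
\end{equation}

\section{Main Results}\label{s:main}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of
the Hilbert space at hand, and $\|\xi\|_r=(E\|\xi\|^r)^{1/r}$ for a random
element $\xi$. Let $\{\eta_n,n\in\mathbb Z\}$ be iid random elements and let
$\{\eta_n'\}$ be an independent copy of this sequence. A \emph{Bernoulli shift}
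is a sequence $\xi_n=a(\eta_n,\eta_{n-1},\dots)$ with $a$ measurable; it is
stationary and ergodic. For such a sequence we put
$$
\xi_n'=a(\eta_n,\dots,\eta_1,\eta_0',\eta_{-1}',\dots),\qquad n\ge1 .
$$
The assumptions are numbered as in Horv\'ath and Reeder (2012).

\begin{Assumption}\label{a:shift}
$(X_n,\epsilon_n)$ is a Bernoulli shift with values in $L^2\times L^2$.
\end{Assumption}

\begin{Assumption}\label{a:mom}
$EX_0=E\epsilon_0=0$ and $\|X_0\|_4+\|\epsilon_0\|_4<\infty$.
\end{Assumption}

\begin{Assumption}\label{a:unc}
$EX_0(s)\epsilon_0(t)=0$ for all $s,t$.
\end{Assumption}

\begin{Assumption}\label{a:dep}
$\sum_{n\ge1}\bigl(\|X_n-X_n'\|_4+\|\epsilon_n-\epsilon_n'\|_4\bigr)<\infty$.
\end{Assumption}

\begin{Assumption}\label{a:gap}
$\lambda_1>\dots>\lambda_{p+1}$ and $\tau_1>\dots>\tau_{q+1}$.
\end{Assumption}

\begin{Assumption}\label{a:psi}
$\Psi\in L^2([0,1]^2)$.
\end{Assumption}

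The original Assumptions \ref{a:mom}, \ref{a:dep} and \ref{a:psi} are stated
with $\int f^4$ in place of $\|f\|^4$, and with a copy $X_n^{(n)}$ for which
$(X_n,X_n^{(n)})$ has the law of $(X_n,X_n')$, and likewise for $\epsilon_n$.
Since $\|f\|^4\le\int f^4$, they imply the versions above.

For $i\le q$ and $j\le p$ let
$$
\psi_{i,j}=\int_0^1\!\!\int_0^1\Psi(s,t)v_j(s)w_i(t)\,ds\,dt,\qquad
u_i(s)=\int_0^1\Psi(s,t)w_i(t)\,dt-\sum_{k=1}^p\psi_{i,k}v_k(s).
$$
Thus $u_i$ is orthogonal to $v_1,\dots,v_p$. (If $\Psi$ is expanded in the
products $v_j(s)w_i(t)$, as in the original paper, then
$u_i=\sum_{k>p}\psi_{i,k}v_k$.) Define $\bg_n\in\mathbb R^{pq}$ by
\begin{equation}\label{e:g}
\begin{aligned}
\gamma_n(i,j)&=\la X_n,v_j\ra\bigl(\la\epsilon_n,w_i\ra+\la X_n,u_i\ra\bigr)\\
&=\la X_n,v_j\ra\Bigl(\la Y_n,w_i\ra-\sum_{k=1}^p\psi_{i,k}\la X_n,v_k\ra\Bigr),
\end{aligned}
\end{equation}
where the second line follows from \eqref{e:model}. By the first line and
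Assumption \ref{a:unc},
\begin{equation}\label{e:mean}
E\gamma_n(i,j)=\la Cv_j,u_i\ra=\lambda_j\la v_j,u_i\ra=0 .
\end{equation}
The long-run covariance matrix of $\bg_n$ is therefore
$\bS=\sum_{\ell\in\mathbb Z}E\bg_0\bg_\ell^T$; the convergence of the series is
part of the proof below. Given an estimator $\breve\bS_N$, the detector is
$$
V_N(t)=\tilde\bV_N^T(t)\,\breve\bS_N^{-1}\,\tilde\bV_N(t).
$$
The matrices inverted here and in \eqref{e:ls} will be nonsingular with
probability tending to one, so the convention used otherwise does not matter.

The last assumption allows for the arbitrary signs of eigenfunctions. Choose
$\hat c_j,\hat d_i\in\{-1,1\}$ with $\hat c_j\la\hat v_j,v_j\ra\ge0$ and
$\hat d_i\la\hat w_i,w_i\ra\ge0$, and let $\bz_N$ be the $pq\times pq$ diagonal
matrix with entries $\hat d_i\hat c_j$.

\begin{Assumption}\label{a:cons}
$\bS$ is nonsingular and $\bz_N\breve\bS_N\bz_N\inP\bS$.
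\end{Assumption}

Nonsingularity is assumed tacitly by Horv\'ath and Reeder, who use $\bS^{-1}$.
As in their theorem, $\breve\bS_N$ may be any estimator with this property.
Their separate results on Bartlett-type estimators are neither used nor
reproved here.

\begin{Theorem}[Horv\'ath and Reeder]\label{Th:main}
Under $H_0$ and Assumptions \ref{a:shift}--\ref{a:cons},
$$
V_N(t)\inD\sum_{\ell=1}^{pq}\mathcal B_\ell^2(t)
\qquad\mbox{in the Skorokhod space } \mathcal D[0,1],
$$
where $\mathcal B_1,\dots,\mathcal B_{pq}$ are independent standard Brownian
bridges.
\end{Theorem}

\section{Random Processes in Hilbert Spaces}\label{s:hilbert}

Let $\bW_{\bG}$ denote a centered Brownian motion in $\mathbb R^d$ with
covariance matrix $\bG$ at time $1$. We need two standard facts about a
stationary sequence $z_n$ with $\|z_0\|_2<\infty$. First,
\begin{equation}\label{e:max}
E\max_{0\le n\le N}\|z_n\|^2=o(N),
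\end{equation}
because for each $\delta>0$ the left side is at most
$\delta N+(N+1)E\bigl[\|z_0\|^2\,1\{\|z_0\|^2>\delta N\}\bigr]$. Second, if the
$z_n$ are ergodic martingale differences in $\mathbb R^d$, then
\begin{equation}\label{e:mart}
N^{-1/2}\sum_{n=1}^{\Nt}z_n\inD\bW_{\cov(z_0)}(t)
\qquad\mbox{in }\mathcal D^d[0,1].
\end{equation}
This is the stationary case of the martingale invariance principle (Ethier and
Kurtz (1986, Theorem 7.1.4); Whitt (2007, Theorem 2.1(i))). That theorem
requires the expected largest jump to tend to zero, which holds by
\eqref{e:max}, and the quadratic covariation at each time $t$ to converge in
probability to $t\cov(z_0)$, which holds by the ergodic theorem.

\begin{Theorem}\label{Th:sums}
Let $\xi_n$ be a Bernoulli shift in a separable Hilbert space with
$\|\xi_0\|_2<\infty$ and $\sum_{n\ge1}\|\xi_n-\xi_n'\|_2<\infty$, and let
$S_k=\sum_{n=1}^k(\xi_n-E\xi_0)$. Then
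\begin{equation}\label{e:bound}
\max_{0\le k\le N}\|S_k\|=O_P(N^{1/2}).
\end{equation}
Moreover, for every bounded linear map $L$ into $\mathbb R^d$, the series
$\bG=\sum_{\ell\in\mathbb Z}\cov(L\xi_0,L\xi_\ell)$ converges absolutely and
\begin{equation}\label{e:fclt}
N^{-1/2}LS_{\Nt}\inD\bW_{\bG}(t)\qquad\mbox{in }\mathcal D^d[0,1].
\end{equation}
\end{Theorem}

\begin{proof}
We may take $E\xi_0=0$. Let $\F_n=\sigma(\eta_k,k\le n)$. For $m\ge1$, the
variable $\xi_m'$ is centered and independent of $\F_0$, so
$$
\|E(\xi_m\mid\F_0)\|_2=\|E(\xi_m-\xi_m'\mid\F_0)\|_2\le\|\xi_m-\xi_m'\|_2 .
$$
Hence the series $g_n=\sum_{m\ge1}E(\xi_{n+m}\mid\F_n)$ converges absolutely in
the norm $\|\cdot\|_2$. It defines a Bernoulli shift, and
$E(\xi_n+g_n\mid\F_{n-1})=g_{n-1}$. Consequently the variables
$$
e_n=\xi_n+g_n-g_{n-1}
$$
are stationary, ergodic, square integrable martingale differences. With
$M_k=e_1+\dots+e_k$ we have $S_k=M_k+g_0-g_k$, and \eqref{e:max} gives
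\begin{equation}\label{e:approx}
\max_{0\le k\le N}\|S_k-M_k\|=o_P(N^{1/2}).
\end{equation}
Doob's inequality for the submartingale $\|M_k\|$ gives
$E\max_{k\le N}\|M_k\|^2\le4N\|e_0\|_2^2$, and \eqref{e:bound} follows.

By \eqref{e:approx} and \eqref{e:mart} with $z_n=Le_n$, the convergence
\eqref{e:fclt} holds with $\cov(Le_0)$ in place of $\bG$. To identify this
matrix, take covariances in $L\xi_0+Lg_0=Le_0+Lg_{-1}$. The two terms on the
right are uncorrelated and $\cov(Lg_0)=\cov(Lg_{-1})$, so
$$
\cov(Le_0)=\cov(L\xi_0)+\cov(L\xi_0,Lg_0)+\cov(Lg_0,L\xi_0).
$$
Since $\xi_0$ is $\F_0$-measurable, the series for $g_0$ yields the absolutely
convergent series $\cov(L\xi_0,Lg_0)=\sum_{m\ge1}\cov(L\xi_0,L\xi_m)$. The last
term in the display is its transpose. Thus $\cov(Le_0)=\bG$.
\end{proof}

\section{Proof of Theorem \ref{Th:main}}\label{s:proof}

We begin with the identity on which the proof rests, and then supply the two
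lemmas that it calls for.

Replacing $\hat v_j,\hat w_i$ with $\hat c_j\hat v_j,\hat d_i\hat w_i$
multiplies $\hat\psi_{i,j}$ and $\hat\gamma_n(i,j)$ by $\hat d_i\hat c_j$, and
so turns $\tilde\bV_N$ into $\bz_N\tilde\bV_N$. If $\breve\bS_N$ is also
replaced with $\bz_N\breve\bS_N\bz_N$, then $V_N$ does not change. We may
therefore assume that all the signs are $+1$ and that $\breve\bS_N\inP\bS$.

Let $\HH=L^2\times L^2$ and
$$
U_n=(X_n,Y_n)\in\HH,\qquad \xi_n=U_n\otimes U_n\in\HH\otimes\HH .
$$
Concretely, $\xi_n$ is the $2\times2$ array of the kernels $X_n(s)X_n(t)$,
$X_n(s)Y_n(t)$, $Y_n(s)X_n(t)$, $Y_n(s)Y_n(t)$. The inner product satisfies
$\la x\otimes y,f\otimes h\ra=\la x,f\ra\la y,h\ra$. Put
$$
f_{i,j}=(v_j,0)\otimes\Bigl(-\sum_{k=1}^p\psi_{i,k}v_k,\ w_i\Bigr),\qquad
\hat f_{i,j}=(\hat v_j,0)\otimes
\Bigl(-\sum_{k=1}^p\hat\psi_{i,k}\hat v_k,\ \hat w_i\Bigr),
$$
and let $L,\hat L_N:\HH\otimes\HH\to\mathbb R^{pq}$ have the coordinates
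$\la\cdot,f_{i,j}\ra$ and $\la\cdot,\hat f_{i,j}\ra$. Then \eqref{e:g} and
\eqref{e:ghat} say that $\bg_n=L\xi_n$ and $\hat\bg_n=\hat L_N\xi_n$. As
$\hat L_N$ does not depend on $n$, \eqref{e:cusum} becomes
\begin{equation}\label{e:key}
\tilde\bV_N(t)=\hat L_NQ_N(t),\qquad
Q_N(t)=N^{-1/2}\biggl(\sum_{n=1}^{\Nt}\xi_n-t\sum_{n=1}^N\xi_n\biggr).
\end{equation}
Lemma \ref{l:prod} allows us to apply Theorem \ref{Th:sums} to $Q_N$, and Lemma
\ref{l:cons} allows us to replace $\hat L_N$ with $L$. The first is the product
estimate of H\"ormann and Kokoszka (2010), and the eigenfunction bound in the
second is that of Bosq (2000, Lemma 4.3). We include their proofs.

\begin{Lemma}\label{l:prod}
Under Assumptions \ref{a:shift}--\ref{a:psi}, both $U_n$ and $\xi_n$ satisfy
the conditions of Theorem \ref{Th:sums}.
\end{Lemma}

\begin{proof}
By \eqref{e:model} and Assumption \ref{a:psi}, $U_n$ is the image of
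$(X_n,\epsilon_n)$ under a fixed bounded linear map. Hence it is a Bernoulli
shift with $\|U_0\|_4<\infty$ and $\sum_n\|U_n-U_n'\|_4<\infty$, which is more
than is required. Next, $\|\xi_0\|_2=\|U_0\|_4^2$ and
$\xi_n-\xi_n'=U_n\otimes(U_n-U_n')+(U_n-U_n')\otimes U_n'$. By the
Cauchy--Schwarz inequality, $\|\xi_n-\xi_n'\|_2\le2\|U_0\|_4\|U_n-U_n'\|_4$.
\end{proof}

\begin{Lemma}\label{l:cons}
Under Assumptions \ref{a:shift}--\ref{a:psi}, $\hat L_N\inP L$ in operator
norm.
\end{Lemma}

\begin{proof}
It suffices to show that $\hat v_j$, $\hat w_i$ and $\hat\psi_{i,j}$ are
consistent, since then $\hat f_{i,j}\inP f_{i,j}$. Lemma \ref{l:prod} and
\eqref{e:bound} give $\bar U_N\inP0$ and $\bar\xi_N\inP E\xi_0$. The kernels
$\hat C_N$ and $\hat D_N$ are the diagonal blocks of
$\bar\xi_N-\bar U_N\otimes\bar U_N$, so $\|\hat C_N-C\|+\|\hat D_N-D\|\inP0$.

Let $\alpha=\min_{k\le p}(\lambda_k-\lambda_{k+1})>0$. For $j\le p$ write
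$\hat v_j=\rho v_j+h$ with $h\perp v_j$ and $0\le\rho\le1$. The spectrum of $C$
on the orthogonal complement of $v_j$ is at distance at least $\alpha$ from
$\lambda_j$, and $|\hat\lambda_j-\lambda_j|\le\|\hat C_N-C\|$ by the min-max
principle. Therefore
$$
\alpha\|h\|\le\|(C-\lambda_j)\hat v_j\|
=\|(C-\hat C_N)\hat v_j+(\hat\lambda_j-\lambda_j)\hat v_j\|
\le2\|\hat C_N-C\| .
$$
Hence $\|\hat v_j-v_j\|^2=2(1-\rho)\le2(1-\rho^2)=2\|h\|^2\inP0$. The same
argument gives $\hat w_i\inP w_i$.

The entries of the two matrices in \eqref{e:ls} now converge:
$$
\begin{aligned}
\la\bar\xi_N,(\hat v_k,0)\otimes(\hat v_j,0)\ra
&\inP E\la X_0,v_k\ra\la X_0,v_j\ra=\lambda_j1\{j=k\},\\
\la\bar\xi_N,(0,\hat w_i)\otimes(\hat v_j,0)\ra
&\inP E\la Y_0,w_i\ra\la X_0,v_j\ra=\lambda_j\psi_{i,j}.
\end{aligned}
$$
The last equality is \eqref{e:mean} applied to the second line of \eqref{e:g}.
Since $\lambda_p>\lambda_{p+1}\ge0$, the first limit matrix is invertible, and
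$\hat\psi_{i,j}\inP\psi_{i,j}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th:main}}]
With $S_k=\sum_{n=1}^k(\xi_n-E\xi_0)$ we have
$$
Q_N(t)=N^{-1/2}\bigl(S_{\Nt}-tS_N\bigr)+N^{-1/2}(\Nt-Nt)E\xi_0,
$$
and the last term tends to zero uniformly in $t$. Recall that $L\xi_n=\bg_n$.
By Lemma \ref{l:prod} and Theorem \ref{Th:sums}, the series $\bS$ converges and
$$
\sup_{0\le t\le1}\|Q_N(t)\|=O_P(1),\qquad
LQ_N(t)\inD\bW_{\bS}(t)-t\bW_{\bS}(1).
$$
The limit has the law of $\bS^{1/2}\mathbf B(t)$, where
$\mathbf B=(\mathcal B_1,\dots,\mathcal B_{pq})^T$. By \eqref{e:key} and Lemma
\ref{l:cons},
$$
\sup_{0\le t\le1}\|\tilde\bV_N(t)-LQ_N(t)\|
\le\|\hat L_N-L\|\sup_{0\le t\le1}\|Q_N(t)\|=o_P(1),
$$
so $\tilde\bV_N\inD\bS^{1/2}\mathbf B$ in $\mathcal D^{pq}[0,1]$. This limit has
continuous paths, and $\breve\bS_N^{-1}\inP\bS^{-1}$. Slutsky's lemma and the
continuous mapping theorem give
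$$
V_N(t)\inD\mathbf B^T(t)\,\bS^{1/2}\bS^{-1}\bS^{1/2}\,\mathbf B(t)
=\sum_{\ell=1}^{pq}\mathcal B_\ell^2(t)
$$
in $\mathcal D[0,1]$.
\end{proof}

\end{document}
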